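\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erdo\u{g}an and Green on $L^1(\R^2)\to L^\infty(\R^2)$ bounds for $e^{itH}P_{ac}$ when $H=-\Delta+V$ has a resonance or an eigenvalue at zero energy. The evolution decays like $|t|^{-1}$ if the only obstruction is an s-wave resonance, and in the other cases it does so after a uniformly bounded operator is subtracted. The proof rests on one oscillatory integral estimate and one rank one inversion. It covers all energies, includes the case when zero is regular, and needs only $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>2$.
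\end{abstract}

\title[A short proof of dispersive estimates in the plane]{A short proof of the dispersive estimates for planar Schr\"odinger operators with zero energy obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H=-\Delta+V$ on $\R^2$, where $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$, with $\la x\ra=1+|x|$. Write $P_{ac}$ for the projection onto the absolutely continuous subspace of $H$. The dispersive estimate
\begin{equation}\label{disp}
\|e^{itH}P_{ac}\|_{L^1\to L^\infty}\les|t|^{-1}
\end{equation}
is due to Schlag \cite{Sc} when $\beta>3$ and zero energy is regular. Erdo\u{g}an and Green \cite{EG} determined what remains of it when zero is not regular. This note gives a much shorter proof of their result.

Zero is called regular if $H\psi=0$ has no bounded distributional solution $\psi\ne0$. Such a solution is an eigenfunction if it lies in $L^2$. It is a p-wave resonance if it lies in $L^p\setminus L^2$ for some $p\in(2,\infty)$, and it is an s-wave resonance otherwise. For example, the constants are s-wave resonances of $-\Delta$.

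Global decay estimates for $e^{itH}$ go back to Journ\'e, Soffer and Sogge \cite{JSS} in dimensions three and higher; see \cite{GS,BG} for later results in dimensions one and three. In the plane, Murata \cite{Mur} studied the decay in weighted spaces, Yajima \cite{Yaj} the wave operators on $L^p$ for $1<p<\infty$, and Moulin \cite{Mou} the high energies. The proofs in \cite{Sc} and \cite{EG} are built on the threshold expansions of Jensen and Nenciu \cite{JN}. Recently Cheng, Miao and Yao \cite{CMY} showed that the wave operators are bounded on $L^1$ and $L^\infty$ if $\beta>6$ and there is only an s-wave resonance. For those potentials this gives a second proof of \eqref{disp}, by way of a harder theorem.

We prove the following.

\begin{theorem}\label{main}
Let $V$ be real, with $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>2$.
\begin{enumerate}
\item[(i)] If there is only an s-wave resonance at zero, or if zero is regular, then \eqref{disp} holds for all $t\neq0$.
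\item[(ii)] In every case, and in particular if there is a p-wave resonance or an eigenvalue at zero, there are operators $F_t$ such that
$$
\sup_t\|F_t\|_{L^1\to L^\infty}\les1,\qquad
\|e^{itH}P_{ac}-F_t\|_{L^1\to L^\infty}\les|t|^{-1},\quad t\ne0.
$$
\end{enumerate}
\end{theorem}

This contains Theorem~1.1 of \cite{EG}, which assumes $\beta>4$ in (i) and $\beta>6$ in (ii), as well as the theorem of \cite{Sc}. In \cite{EG} a p-wave resonance is required to lie in $L^p$ for all $p>2$. For $\beta>4$ our proof works with either convention, since it then uses only the absence of solutions that are $O(\la x\ra^{-1})$. We do not consider the separate weighted estimate \cite[Theorem~1.2]{EG}.

The argument of \cite{EG} inverts an operator along a chain of three projections. It then estimates the resulting terms one at a time, distinguishing small and large arguments of each Bessel function. It takes the high energies, and several of the low energy terms, from \cite{Sc}. We replace all of this by three observations. First, there is a dilation invariant algebra of functions of the energy, each of which produces $|t|^{-1}$ decay. So stationary phase is needed only once, and afterwards we just multiply. Second, under the hypothesis of (i) no projections are needed. If the imaginary constant in the expansion of the free resolvent is kept in the leading operator, that operator is invertible, and the logarithm is a rank one perturbation of it. Third, (ii) requires no expansion at zero: the whole low energy evolution can serve as $F_t$.

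Several ingredients are borrowed. Local inversion in a Banach algebra is the method of Wiener's lemma. It was applied to dispersive estimates in \cite{GS,BG}, and by Beceanu \cite{Bec} to the planar wave equation with almost critical potentials and zero regular. Our algebra is a different one, and it abstracts the stationary phase computation for the Born series in \cite[Lemma~3]{Sc}. The comparison of $|x-z|$ with $1+|x|$ comes from \cite{Sc,EG}. Splitting off the logarithm as a rank one operator is as in \cite{Sim}. In Section~\ref{sec:zero} we construct solutions of $H\psi=0$ as in \cite{JN,EG}, after taking an imaginary part as one does at positive energies in \cite{Ag}.

Apart from textbook analysis, we quote only the following classical facts, due to Kato \cite{Kato} and Agmon \cite{Ag} and valid for $\beta>1$. The projection $P_{ac}$ is the spectral projection of $H$ onto $(0,\infty)$. For $s>\frac12$ the limits
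$$
R_0(\lambda)=(-\Delta-\lambda^2-i0)^{-1},\qquad R_V(\lambda)=(H-\lambda^2-i0)^{-1}
$$
exist as operators from $\la x\ra^{-s}L^2$ to $\la x\ra^{s}L^2$, locally uniformly in $\lambda>0$.

The kernel of $R_0(\lambda)$ is $h(\lambda|x-y|)$, where $h=\frac i4H_0^{(1)}$ and $H_0^{(1)}$ is the Hankel function. Let $v=\sqrt V$, which is imaginary where $V<0$, and let $(f,g)=\int fg$, with no complex conjugate. By the resolvent identity, $M(\lambda)=1+vR_0(\lambda)v$ is invertible on $L^2$ for each $\lambda>0$, with inverse $1-vR_V(\lambda)v$, and $R_V=R_0-R_0vM^{-1}vR_0$. Put
$$
b_x(\lambda)(z)=v(z)h(\lambda|x-z|),\qquad
\Gamma_{x,y}(\lambda)=\big(M(\lambda)^{-1}b_x(\lambda),b_y(\lambda)\big).
$$
For an interval $I\subset(0,\infty)$, let $P_I$ be the spectral projection of $H$ onto $\{\lambda^2:\lambda\in I\}$. If $I$ is compact, Stone's formula reads
\begin{equation}\label{stone}
e^{itH}P_I(x,y)=\frac2\pi\int_Ie^{it\lambda^2}\lambda\,
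\im\big[h(\lambda|x-y|)-\Gamma_{x,y}(\lambda)\big]\,d\lambda .
\end{equation}

Section~\ref{sec:exp} introduces the algebra and expands $M$ and $b_x$ in it. Section~\ref{sec:swave} treats the low energies in case (i). Section~\ref{sec:rest} treats the other energies and completes the proof of Theorem~\ref{main}. One lemma about zero energy solutions is postponed to Section~\ref{sec:zero}.

\section{Resolvent expansions in an algebra of amplitudes}\label{sec:exp}

We work with superpositions of the following simple functions. It is convenient to define the norm by duality.

\begin{defin}
An atom is a function $m(\lambda)=e^{ir\lambda}a(\lambda)$ on $(0,\infty)$, where $r\in\R$, $a$ is nonincreasing, and $0\le a(\lambda)\le(1+|r|\lambda)^{-1/2}$. Let $\cG$ be the set of $g\in L^1(0,\infty)$ with $|\int mg|\le1$ for every atom $m$. The space $\A$ consists of the $f\in L^\infty(0,\infty)$ for which
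$$
\|f\|_\A:=\sup_{g\in\cG}\Big|\int_0^\infty fg\,d\lambda\Big|<\infty .
$$
For an interval $I$ we write $\|f\|_{\A(I)}=\|\mathbf 1_If\|_\A$.
\end{defin}

Atoms have norm at most one, and $\|f\|_\infty\le\|f\|_\A$ because $\cG$ contains the unit ball of $L^1$. Conjugations and dilations permute the atoms, so
$$
\|\bar f\|_\A=\|f(p\,\cdot)\|_\A=\|f\|_\A,\qquad p>0 .
$$
By Fubini's theorem, the norm satisfies Minkowski's inequality for series and integrals. (It depends measurably on parameters, as $\cG$ is separable.)

\begin{lemma}\label{lem:alg}
For all $r\in\R$, $t\ne0$ and bounded intervals $I$ we have, with absolute constants,
\begin{align}
\|f_1f_2\|_\A&\le\|f_1\|_\A\|f_2\|_\A,\label{prod}\\
\|e^{ir\lambda}a\|_\A&\les\sup_{\lambda>0}\,(1+|r|\lambda)^{1/2}\big(|a(\lambda)|+\Var_{[\lambda,\infty)}a\big),\label{var}\\
\Big|\int_Ie^{it\lambda^2}\lambda f(\lambda)\,d\lambda\Big|&\les|t|^{-1}\|f\|_\A .\label{osc}
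\end{align}
In particular, $\A$ contains all functions of bounded variation.
\end{lemma}

\begin{proof}
A product of atoms is an atom, since $(1+|r|\lambda)(1+|r'|\lambda)\ge1+|r+r'|\lambda$. Hence $mg\in\cG$ whenever $m$ is an atom and $g\in\cG$. If $\|f_2\|_\A\le1$, it follows that $|\int mf_2g|\le1$ for all atoms $m$, that is, $f_2g\in\cG$. This gives \eqref{prod}.

For \eqref{var} we may take $a$ real and the supremum equal to one. Let $W(\lambda)=|a(\infty)|+\Var_{[\lambda,\infty)}a$. Both $W$ and $a+W$ are nonnegative, nonincreasing and $\les(1+|r|\lambda)^{-1/2}$. Thus $e^{ir\lambda}a$ is a bounded multiple of a difference of two atoms.

It suffices to prove \eqref{osc} when $I=(0,L)$ and $f=e^{ir\lambda}a$ is an atom, for then a fixed multiple of $t\lambda e^{it\lambda^2}\mathbf 1_I$ belongs to $\cG$. Let $\Phi=t\lambda^2+r\lambda$, so that
$$
2t\int_0^Le^{i\Phi}\lambda a\,d\lambda=\int_0^L\Phi'e^{i\Phi}a\,d\lambda-r\int_0^Le^{i\Phi}a\,d\lambda .
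$$
By the second mean value theorem, the first term on the right is $O(1)$. If $r\neq0$, split the last integral at $\mu=|r|/(4|t|)$. Below $\mu$ we have $|\Phi'|\ge|r|/2$ with $\Phi'$ monotone, and above $\mu$ we use $|\Phi''|=2|t|$. Since $a$ is nonincreasing, van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St} bounds that integral by a constant times
$$
|r|^{-1}+|t|^{-1/2}a(\mu)\le|r|^{-1}+(|t||r|\mu)^{-1/2}=3|r|^{-1}.
$$
This proves \eqref{osc}.
\end{proof}

Next we place the Hankel function in $\A$. Let $\ell(s)=-\frac1{2\pi}\log s$ and $\ell_+=\max(\ell,0)$. The usual expansions \cite[Chapter~9]{AS} give
$$
h(s)=\ell(s)+c+\rho(s)=e^{is}\omega(s),\qquad \im c=\tfrac14,
$$
where $c$ is a constant and, for $j=0,1,2$,
\begin{equation}\label{hankel}
|\rho^{(j)}(s)|\les s^{3/2-j}\quad(0<s\le1),\qquad
|\omega^{(j)}(s)|\les s^{-1/2-j}\quad(s>0).
\end{equation}
We set $\rho(0)=0$. From now on fix $\eps\in(0,1]$ with $\eps<\frac\beta2-1$, taking $\eps=1$ if $\beta>4$.

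\begin{lemma}\label{lem:hankel}
The function $h_0=h-\ell_+$ belongs to $\A$, and
\begin{equation}\label{holder}
\big\|\lambda^{-\eps}[\rho(\lambda p)-\rho(\lambda q)]\big\|_\A\les|p-q|^\eps,\qquad p,q\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hankel}, each of the functions $h_0$, $s^{-\eps}\rho$ and $\rho'$ has bounded variation on $(0,1]$. On $(1,\infty)$ each is the sum of a function of bounded variation and a term $e^{is}a(s)$ with $|a|+s|a'|\les s^{-1/2}$. So all three lie in $\A$, by \eqref{var}.

By dilation we may assume $p=q+1$ in \eqref{holder}. If $q\le1$, apply $\|\lambda^{-\eps}\rho(\lambda r)\|_\A=r^\eps\|s^{-\eps}\rho\|_\A$ with $r=p$ and $r=q$. If $q>1$, then $1<p/q<2$, and the function to be estimated is
$$
\mathbf 1_{(0,1]}\lambda^{1-\eps}\int_q^p\rho'(\lambda r)\,dr
+\mathbf 1_{(1,\infty)}\lambda^{-\eps}\big[h_0(\lambda p)-h_0(\lambda q)-\ell(p/q)\big].
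$$
The two truncated powers of $\lambda$ have bounded variation, and the factors that they multiply are bounded in $\A$.
\end{proof}

Since $\im h=\im h_0\in\A$, we may apply \eqref{osc} to \eqref{stone}. Exhausting $I$ by compact intervals, we obtain the following reduction.

\begin{corollary}\label{cor:red}
Let $I\subset(0,\infty)$ be an interval. If $\sup_{x,y}\|\im\Gamma_{x,y}\|_{\A(I)}<\infty$, then $\|e^{itH}P_I\|_{L^1\to L^\infty}\les|t|^{-1}$.
\end{corollary}

For a family of functions $b(\lambda)(z)$, or of kernels $K(\lambda)(z,w)$, we define $\|\cdot\|_{\A(I)}$ by first taking the norm in $\lambda$ and then the $L^2$ norm in the space variables. For a scalar $f(\lambda)$ we put $\|f\,\mathrm{Id}+K\|_{\A(I)}=\|f\|_{\A(I)}+\|K\|_{\A(I)}$. By \eqref{prod} and the inequalities of Minkowski and Cauchy--Schwarz, these norms are submultiplicative under all the products $fb$, $K_1K_2$, $Kb$ and $(b_1,b_2)$. The Neumann series therefore gives
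\begin{equation}\label{neumann}
\|(1+K)^{-1}\|_{\A(I)}\les1\qquad\text{if }\|K\|_{\A(I)}\le\tfrac12 .
\end{equation}
If $K$ is Hilbert--Schmidt and independent of $\lambda$, it has finite norm. So does $(1+K)^{-1}=1-K(1+K)^{-1}$ when this inverse exists.

For scalars, functions and operators alike, $F=\cO(\lambda^\gamma)$ will mean that
$$
\|\lambda^{-\gamma}F\|_{\A((0,\lambda_1))}\le C
$$
for some $\lambda_1\in(0,1)$ and $C$ that do not depend on $x,y$. We write $\cO(\lambda^{\gamma-})$ if this holds with every exponent less than $\gamma$. Exponents add under multiplication. By \eqref{var} we have $\ell(\lambda)=\cO(\lambda^{0-})$. Also by \eqref{var}, if $F=\cO(\lambda^\gamma)$ with $\gamma>0$, then $\|F\|_{\A((0,\delta))}\les\delta^\gamma$ for small $\delta$.

Below, $\ell$ with no argument means $\ell(\lambda)$, and $f\otimes g$ has kernel $f(z)g(w)$. Define
$$
h_x(\lambda)=h(\lambda\la x\ra),\qquad k_x(z)=v(z)\,\ell\big(|x-z|/\la x\ra\big).
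$$
Let $A$ be the identity plus the operator with kernel $v(z)[\ell(|z-w|)+c]v(w)$. This kernel is Hilbert--Schmidt because $\beta>2$.

\begin{lemma}\label{lem:exp}
We have $\|k_x\|_2\les\la x\ra^{-\eps}$, and there is a real-valued $\theta_x=\cO(1)$ such that
\begin{align}
M&=A+\ell\,v\otimes v+\cO(\lambda^\eps),\label{Mexp}\\
b_x&=h_xv+k_x+\cO(\lambda^\eps),\label{bexp}\\
h_x&=\ell\,\theta_x+\cO(1).\label{hexp}
\end{align}
\end{lemma}

\begin{proof}
Note that $\big||x-z|-\la x\ra\big|\le\la z\ra$. Treating $\la z\ra\le\frac12\la x\ra$ and $\la z\ra>\frac12\la x\ra$ separately, we get
$$
|k_x(z)|\les\la x\ra^{-\eps}\la z\ra^{\eps-\beta/2}\big(1+\log\la z\ra+\ell_+(|x-z|)\big).
$$
Since $\eps-\beta/2<-1$, the bound on $\|k_x\|_2$ follows. The remainders in \eqref{Mexp} and \eqref{bexp} are exactly
$$
v(z)\rho(\lambda|z-w|)v(w)\qquad\text{and}\qquad v(z)\big[\rho(\lambda|x-z|)-\rho(\lambda\la x\ra)\big].
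$$
Both are $\cO(\lambda^\eps)$ by \eqref{holder}, as $\la z\ra^\eps v\in L^2$. Finally, $h_x=\ell\,\theta_x+h_0(\lambda\la x\ra)$ on $(0,1)$, where
$$
\theta_x(\lambda)=\frac{\ell_+(\lambda\la x\ra)}{\ell(\lambda)}=\max\Big(0,\,1-\frac{\log\la x\ra}{|\log\lambda|}\Big)
$$
is monotone with values in $[0,1]$.
\end{proof}

\section{An s-wave resonance or a regular point at zero}\label{sec:swave}

Throughout this section we assume the hypothesis of Theorem~\ref{main}(i). A solution that is $O(\la x\ra^{-\eps})$ lies in $L^p$ for all $p>2/\eps$, so the hypothesis implies that
\begin{equation}\label{hyp}
H\psi=0\ \text{ and }\ |\psi(x)|\les\la x\ra^{-\eps}\quad\Longrightarrow\quad\psi=0 .
\end{equation}
We use it only in this form.

\begin{theorem}\label{thm:low}
If \eqref{hyp} holds, then $\im\Gamma_{x,y}=\cO(1)$.
\end{theorem}

The spectral assumption enters through the next lemma, which is proved in Section~\ref{sec:zero}.

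\begin{lemma}\label{lem:zero}
If \eqref{hyp} holds, then $A$ is invertible on $L^2$. Put
$$
\phi=A^{-1}v,\qquad\alpha=(\phi,v),\qquad u(x)=(\phi,k_x).
$$
The function $u$ is bounded, and it is real-valued if $\alpha=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\sigma=(1+\alpha\ell)^{-1}$. If $\alpha=0$, then $\sigma=1$. Otherwise $\sigma$ is defined for small $\lambda$, and $|\sigma'|\les\lambda^{-1}|\log\lambda|^{-2}$ is integrable near zero. In both cases $\sigma=\cO(1)$. Since $A$ is symmetric with respect to $(\cdot,\cdot)$, multiplying out shows that the inverse of $A+\ell\,v\otimes v$ is
$$
N=A^{-1}-\ell\sigma\,\phi\otimes\phi=\cO(\lambda^{0-})
$$
(the Sherman--Morrison formula). Note that $Nv=\sigma\phi$.

Let $E$ be the remainder in \eqref{Mexp}. Then $NE=\cO(\lambda^{\eps-})$, so \eqref{neumann} applies to $NE$ on a short interval $(0,\lambda_1)$, and
$$
M^{-1}=N-(1+NE)^{-1}NEN=N+\cO(\lambda^{\eps-}).
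$$
Insert this and \eqref{bexp} into the definition of $\Gamma_{x,y}$. As $h_x=\cO(\lambda^{0-})$ by \eqref{hexp}, every term that contains a remainder is $\cO(\lambda^{\eps-})$, and hence $\cO(1)$. The constant $(A^{-1}k_x,k_y)$ is bounded uniformly in $x$ and $y$. Therefore
\begin{align*}
\Gamma_{x,y}&=\big(N(h_xv+k_x),\,h_yv+k_y\big)+\cO(1)\\
&=\sigma\big[\alpha h_xh_y+h_xu(y)+h_yu(x)-\ell\,u(x)u(y)\big]+\cO(1).
\end{align*}
Now use \eqref{hexp}. If $\alpha=0$, then $u$ is real and
$$
\Gamma_{x,y}=\ell\,\big[\theta_xu(y)+\theta_yu(x)-u(x)u(y)\big]+\cO(1).
$$
If $\alpha\ne0$, then $\ell\sigma=(1-\sigma)/\alpha=\cO(1)$ and $\alpha\sigma\ell^2=\ell-\ell\sigma$, so
$$
\Gamma_{x,y}=\alpha\sigma\ell^2\,\theta_x\theta_y+\cO(1)=\ell\,\theta_x\theta_y+\cO(1).
$$
In both cases $\Gamma_{x,y}$ is a real function plus $\cO(1)$. The norm is invariant under conjugation, so $\im\Gamma_{x,y}=\cO(1)$.
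\end{proof}

\section{Energies away from zero, p-wave resonances and eigenvalues}\label{sec:rest}

Nothing is assumed about zero energy in this section. The first result, combined with Corollary~\ref{cor:red}, reproves the high energy estimate \cite[Proposition~4]{Sc}.

\begin{prop}\label{prop:high}
For every $\lambda_1>0$ we have $\sup_{x,y}\|\Gamma_{x,y}\|_{\A([\lambda_1,\infty))}<\infty$.
\end{prop}

\begin{proof}
Let $J=(\lambda_1/2,\infty)$ and $K=vR_0v$. Since $h=h_0+\ell_+$ and $\ell_+$ is monotone,
\begin{equation}\label{away}
\|h(\lambda r)\|_{\A(J)}\les1+\ell_+(r),\qquad r>0.
\end{equation}
Hence $\|K\|_{\A(J)}$ and $\sup_x\|b_x\|_{\A(J)}$ are finite, and it remains to bound $M^{-1}=(1+K)^{-1}$. Indicators of intervals belong to $\A$. By compactness of $[\lambda_1,\infty]$, it is thus enough to bound $M^{-1}$ near each $\mu\ge\lambda_1$ and near infinity.

Let $I=(\mu-\delta,\mu+\delta)\subset J$. For each $r>0$, the norm $\|h(\lambda r)-h(\mu r)\|_{\A(I)}$ tends to zero with $\delta$ by \eqref{var}, and it is $\les1+\ell_+(r)$ by \eqref{away}. Dominated convergence gives $\|K-K(\mu)\|_{\A(I)}\to0$. For small $\delta$ we can therefore apply \eqref{neumann} to the second factor of
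$$
M=M(\mu)\big[1+M(\mu)^{-1}(K-K(\mu))\big].
$$

Now let $I=(L,\infty)\subset J$ with $L\ge1$. Apply \eqref{var} with $r=p+q$ and $a=\mathbf 1_I\,\omega(\lambda p)\omega(\lambda q)$. By \eqref{hankel},
$$
\|h(\lambda p)h(\lambda q)\|_{\A(I)}\les\sup_{\lambda\ge L}\frac{(1+\lambda(p+q))^{1/2}}{\lambda\sqrt{pq}}
\le L^{-1/2}\Big(1+\frac1p+\frac1q\Big).
$$
The kernel of $K^2$ is $v(z)v(w)\int V(\zeta)h(\lambda|z-\zeta|)h(\lambda|\zeta-w|)\,d\zeta$, and $\int|V(\zeta)|(1+|z-\zeta|^{-1})\,d\zeta$ is bounded in $z$. It follows that $\|K^2\|_{\A(I)}\les L^{-1/2}$. For large $L$, \eqref{neumann} then bounds $M^{-1}=(1-K)(1-K^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\lambda_1\in(0,1)$, write $P_{ac}=\Pi+P_{[\lambda_1,\infty)}$ with $\Pi=P_{(0,\lambda_1)}$, and set $F_t=e^{itH}\Pi$. Proposition~\ref{prop:high} and Corollary~\ref{cor:red} give
$$
\|e^{itH}P_{ac}-F_t\|_{L^1\to L^\infty}\les|t|^{-1}.
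$$
In case (i), Theorem~\ref{thm:low} and Corollary~\ref{cor:red} give $\|F_t\|_{L^1\to L^\infty}\les|t|^{-1}$ if $\lambda_1$ is small enough, and \eqref{disp} follows.

For (ii), use the Sobolev inequality $\|f\|_\infty^2\les\|f\|_2\|\Delta f\|_2$ and the identity $\Delta\Pi=V\Pi-H\Pi$. Since $F_t=\Pi e^{itH}\Pi$, with $\Pi$ self-adjoint and $e^{itH}$ unitary,
\begin{equation}\label{Ft}
\|F_t\|_{L^1\to L^\infty}\le\|\Pi\|_{L^2\to L^\infty}^2\les\lambda_1^2+\|V\Pi\|_{L^2\to L^2}\le1+\|V\|_\infty .
\end{equation}
This proves (ii).
\end{proof}

\noindent
{\bf Remarks.} i) The operator $F_t$ of \cite{EG} is assembled from the singular terms of a resolvent expansion. It differs from ours by $O(|t|^{-1})$ in the $L^1\to L^\infty$ norm for $|t|>1$, as both are that close to $e^{itH}P_{ac}$.

\noindent
ii) As $\lambda_1\to0$, the projection $\Pi$ tends to zero strongly. Since $VP_{(0,1)}$ is compact, $\|V\Pi\|_{L^2\to L^2}\to0$. So \eqref{Ft} also shows that $\|e^{itH}P_{ac}\|_{L^1\to L^\infty}\to0$ as $|t|\to\infty$, whatever the obstruction at zero.

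\section{Solutions at zero energy}\label{sec:zero}

It remains to relate the operator $A$ to the equation $H\psi=0$.

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Suppose that $f\in L^2$ satisfies $(f,v)=0$ and $Af=\kappa v$ for a constant $\kappa$. Define
\begin{equation}\label{psi}
\psi(x)=\kappa-\int_{\R^2}\ell(|x-z|)v(z)f(z)\,dz=\kappa-(f,k_x),
\end{equation}
where the second equality uses $(f,v)=0$. The equation $Af=\kappa v$ says that $f=v\psi$. Since $\ell(|\cdot|)$ is the fundamental solution of $-\Delta$, we have $\Delta\psi=vf=V\psi$ in the sense of distributions. Thus $H\psi=0$, and $|\psi(x)-\kappa|\les\la x\ra^{-\eps}$ by Lemma~\ref{lem:exp}.

Let $Af=0$. Pair this equation with $(\sgn V)\bar f$. As $(\sgn V)v=\bar v$, the result is
$$
\int(\sgn V)|f|^2\,dz+\iint\overline{(vf)(z)}\,\ell(|z-w|)\,(vf)(w)\,dz\,dw+c\,|(f,v)|^2=0 .
$$
The first two terms are real and $\im c\ne0$, so $(f,v)=0$. Now \eqref{psi} with $\kappa=0$ gives a solution that vanishes by \eqref{hyp}. Hence $f=v\psi=0$, and $A$ is invertible by the Fredholm alternative.

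The bound $|u(x)|\les\la x\ra^{-\eps}$ follows from Lemma~\ref{lem:exp}. If $\alpha=0$, we may take $f=\phi$ and $\kappa=1$ in \eqref{psi}, and find that $H(1-u)=0$. Since $V$ is real, $H(\im u)=0$, and \eqref{hyp} forces $\im u=0$.
\end{proof}

\end{document}
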